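\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}{Conjecture}
\newtheorem{Rque}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Exam}{Example}

\def\rit{{\mathbb R}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\pit{{\mathbb P}}
\def\K{{\mathcal K}}
\def\Q{{\mathcal Q}}
\def\P{{\mathfrak P}}
\def\RatCurves{\mathop{\rm RatCurves}\nolimits}

\title{Minimal rational curves and Picard numbers\\ of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and Picard number $\rho_X$. An irreducible component $\K$ of $\RatCurves^n(X)$ is {\em minimal} if its members through a general point form a non-empty complete family. We write $p+2$ for the anticanonical degree of its members and call $c=n-p-1$ its {\em codegree}. When $X$ is toric, Fu and Hwang \cite{FH} (see also \cite{CFH}) showed that the members of $\K$ through a point of the open orbit sweep out a $\pit^{p+1}$ with trivial normal bundle. They also showed that minimal components correspond to primitive collections with sum zero. For toric Fano manifolds with $n\geq 3$ they conjectured that
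\begin{equation}\label{FHconj}
\rho_X\,(p+1)\leq \frac{n(n+1)}{2}.
\end{equation}

This is known for $n\leq 4$ \cite{FH}. For $p+1\leq (n+1)/4$ it follows from Casagrande's inequality $\rho_X\leq 2n$ \cite{Ca2}. Beheshti and Wormleighton \cite{BW} proved it for $c\leq 2$. They also bounded $\rho_X$ by a recursively defined function of $c$, and conjectured that $\rho_X\leq 2c+2$.

The main result of this paper, Theorem \ref{main}, is the inequality
$$\rho_X\leq 2c+1+\varepsilon(\K) \qquad (p\geq 1).$$
Here $\varepsilon(\K)\geq 0$ is an integer which vanishes exactly when the sum of all the generators of the fan lies in the span of the primitive collection of $\K$. In that case the bound is sharp, and both conjectures hold in every dimension and every degree (Corollary \ref{conj}). This covers, for instance, all symmetric toric Fano manifolds. The bound $2c+1$ also holds for a second class, which contains new cases of equality in (\ref{FHconj}) (Proposition \ref{flat} and Example \ref{ex}). We do not prove (\ref{FHconj}) for all toric Fano manifolds. What is missing is the removal of the term $\varepsilon(\K)$, and we state this as a conjecture in Section 5.

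The same method gives a sharp result with no extra hypothesis: an invariant subvariety of codimension $c$ in a toric Fano manifold has Picard number at least $\rho_X-3c$ (Theorem \ref{lefschetz}). For $c=1$ this is due to Casagrande \cite{Ca1}, and it was the starting point of her theorem on divisors in arbitrary Fano manifolds \cite{Ca3}. In higher codimension, a recursive bound is given in \cite{BW}.

Our arguments build on the proof of $\rho_X\leq 2n$ in \cite{Ca2}, in the form given to it by \O bro's special facets \cite{Ob}. That proof counts the generators according to their level with respect to one facet, namely one whose cone contains their sum. We make the count on other facets, and compare the counts on adjacent ones.

\section{Some general results}

From now on, $X$ is a toric Fano manifold of dimension $n$, defined by a fan $\Sigma$ in $N_\rit$. We denote by $V$ the set of primitive generators of the rays of $\Sigma$, so that $\rho_X=|V|-n$. A subset of $V$ is a {\em face} if it generates a cone of $\Sigma$, and a {\em facet} if this cone has dimension $n$. A facet $F$ is a basis of $N$. We write
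$$z=\sum_{w\in F}a^F_w(z)\,w,\qquad u_F(z)=\sum_{w\in F}a^F_w(z),$$
and call $u_F(z)$ the {\em level} of $z$ at $F$. The Fano condition says that $u_F(v)\leq 0$ for all $v\in V\setminus F$. It implies that if $v,v'\in V$ do not form a face, then $v+v'\in V\cup\{0\}$. Indeed, $v+v'$ has level at most $1$ at a facet whose cone contains it.

For $w\in F$, let $F^w$ be the other facet containing $F\setminus\{w\}$. We have $F^w=(F\setminus\{w\})\cup\{v\}$ for some $v$, and $a^F_w(v)=-1$ because both facets are bases. It follows that
\begin{equation}\label{flip}
u_{F^w}=u_F-\ell\,a^F_w,\qquad\mbox{where } \ell=1-u_F(v)\geq 1,
\end{equation}
and that
\begin{equation}\label{coord}
a^{F^w}_v=-a^F_w,\qquad a^{F^w}_{w'}=a^F_{w'}+a^F_{w'}(v)\,a^F_w\quad (w'\in F\setminus\{w\}).
\end{equation}

For $v\in V$, put $F^-(v)=\{w\in F \mid a^F_w(v)<0\}$. The next lemma is well known (cf.\ \cite{Nil}, \cite{Ca2}, \cite{Ob}).

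\begin{Lem}\label{zero}
Let $v\in V$ have level $0$ at $F$. Then $F^-(v)$ is non-empty, and for each $w\in F^-(v)$ we have
$$a^F_w(v)=-1,\qquad F^w=(F\setminus\{w\})\cup\{v\},\qquad u_{F^w}=u_F-a^F_w.$$
In particular, the positive coordinates of $v$ add up to $|F^-(v)|$, and the sets $F^-(v)$ attached to distinct generators of level $0$ are disjoint.
\end{Lem}

\begin{proof}
The coordinates of $v$ add up to zero and do not all vanish, so one of them is negative. If $w\in F^-(v)$, then (\ref{flip}) gives $u_{F^w}(v)\geq 1$. Hence $v\in F^w$, and the assertions follow.
\end{proof}

For $W=V$, $q=0$ and $b=n$, the following proposition is Casagrande's inequality.

\begin{Prop}\label{count}
Let $W\subset V$, $q\in N$ and $b\in\zit$. Assume that
$$|W\cap F|\leq b-u_F(q)$$
for every facet $F$. Then $|W|\leq 3b$.
\end{Prop}

\begin{proof}
Put $z=3q+\sum_{v\in W}v$. Among the facets whose cone contains $z$, choose one, say $F$, for which $m=|W\cap F|$ is largest. The coordinates $a^F_w(z)$ are non-negative integers with sum $u_F(z)$.

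For each $v\in W$ of level $0$, pick $w(v)\in F^-(v)$. These elements are distinct by Lemma \ref{zero}, and at most $m$ of them lie in $W$. Suppose that $w=w(v)\notin W$. Then $|W\cap F^w|=m+1$, so the cone of $F^w$ does not contain $z$, and thus $a^F_w(z)\geq 1$. Therefore $W$ has at most $m+u_F(z)$ elements of level $0$.

The levels of the elements of $W$ add up to $u_F(z)-3u_F(q)$. So $W$ has at most $m-u_F(z)+3u_F(q)$ elements of negative level. Adding up, we get $|W|\leq 3m+3u_F(q)\leq 3b$.
\end{proof}

\section{Invariant subvarieties of a toric Fano manifold}

\begin{Thm}\label{lefschetz}
Let $X$ be a toric Fano manifold and $Z\subset X$ an irreducible invariant subvariety of codimension $c$. Then at most $3c$ invariant prime divisors are disjoint from $Z$. Equivalently, $\rho_X-\rho_Z\leq 3c$.
\end{Thm}

\begin{proof}
Let $\sigma$ be the face corresponding to $Z$, so $|\sigma|=c$. The invariant prime divisors disjoint from $Z$ correspond to the set $W$ of those $v\in V$ for which $\sigma\cup\{v\}$ is not a face. The fan of $Z$ has $|V|-c-|W|$ rays, so $\rho_X-\rho_Z=|W|$. Put $q=\sum_{e\in\sigma}e$. By Proposition \ref{count}, it is enough to show that
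$$|W\cap F|\leq c-u_F(q)$$
for every facet $F$.

We use induction on the non-negative integer $c-u_F(q)$. If it is zero, then $\sigma\subset F$ and $W\cap F$ is empty. Otherwise $\sigma\not\subset F$. As $q$ lies in the relative interior of the cone of $\sigma$, it does not lie in the cone of $F$. Hence $a^F_w(q)<0$ for some $w\in F$, and (\ref{flip}) gives $u_{F^w}(q)\geq u_F(q)+1$. Therefore
$$|W\cap F|\leq |W\cap F^w|+1\leq c-u_{F^w}(q)+1\leq c-u_F(q).\qedhere$$
\end{proof}

\begin{Rque}\upshape
Let $S_3$ be the toric del Pezzo surface of degree $6$. Each of its $(-1)$-curves is disjoint from three others. So the bound is attained for every $c$, by a product of $c$ such curves in $(S_3)^c$. The theorem also shows that, for a given face $\sigma$, there are at most $3|\sigma|$ primitive collections of the form $\sigma\cup\{v\}$. This number is the one bounded recursively in \cite{BW}.
\end{Rque}

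Proposition \ref{count} also extends Casagrande's inequality to the targets of $X$. These need not be Gorenstein or Fano.

\begin{Cor}\label{target}
Let $X\to B$ be a surjective toric morphism from a toric Fano manifold onto a $\qit$-factorial toric variety. Then $\rho_B\leq 2\dim B$.
\end{Cor}

\begin{proof}
Every ray of the fan of $B$ is the image of a ray of $\Sigma$. Choose one generator above each ray, and let $W\subset V$ be the set so obtained. The cone of a facet $F$ maps into a simplicial cone of the fan of $B$, so $|W\cap F|\leq\dim B$. Proposition \ref{count} with $q=0$ gives $\rho_B=|W|-\dim B\leq 2\dim B$.
\end{proof}

\section{Minimal components and the Picard number}

Let $\K$ be a minimal component of degree $p+2$. Put $k=p+1$, so that its codegree is $c=n-k$. By \cite{FH}, $\K$ corresponds to a subset $\P=\{x_0,\dots,x_k\}$ of $V$ such that $x_0+\cdots+x_k=0$ and every proper subset of $\P$ is a face. Let $L\subset N_\rit$ be the span of $\P$, and put
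$$Y=V\setminus\P,\qquad s=\sum_{v\in V}v=\sum_{y\in Y}y.$$
Note that
\begin{equation}\label{rho}
\rho_X=|Y|-c+1.
\end{equation}
The space $L$ is the union of the cones generated by the proper subsets of $\P$. Hence $V\cap L=\P$, and the sum of the elements of a face which meets $Y$ is never in $L$.

\begin{Def}
We denote by $\varepsilon(\K)$ the least integer $\varepsilon\geq 0$ for which there are $v_1,\dots,v_\varepsilon\in V$, not necessarily distinct, with $s+v_1+\cdots+v_\varepsilon\in L$.
\end{Def}

Such an integer exists, since $-s$ is a sum of generators. The elements of $Y$ correspond to the invariant prime divisors which miss the general $\pit^k$ swept out by $\K$. Thus $\varepsilon(\K)=0$ if and only if some $1$-cycle has degree $1$ on each of these divisors.

\begin{Thm}\label{main}
Let $X$ be a toric Fano manifold and $\K$ a minimal component of degree at least $3$ and codegree $c$. Then
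$$\rho_X\leq 2c+1+\varepsilon(\K).$$
\end{Thm}

We will count the elements of $Y$ at a facet which contains $k$ elements of $\P$. Let $\Q_i$ be the non-empty set of facets containing $\P\setminus\{x_i\}$. If $F\in\Q_i$, then $|F\cap Y|=c$ and $u_F(x_i)=-k$. Moreover $F^e\in\Q_i$ for every $e\in F\cap Y$.

Fix a non-empty subset $I\subset\{0,\dots,k\}$. Let $i\in I$ and $F\in\Q_i$. We say that $y\in Y$ is {\em critical at $F$} if $u_F(y)=0$ and $F^-(y)\subset\{x_j\mid j\in I\}$. We attach three integers to $F$:
\begin{align*}
C(F)&=\#\{y\in Y\mid y \mbox{ is critical at } F\},\\
U(F)&=c-\#\{y\in Y\mid u_F(y)=0,\ F^-(y)\cap Y\neq\emptyset\},\\
D(F)&=\sum_{y\in Y}\max\{0,\,-u_F(y)-1\}.
\end{align*}
All three are non-negative, the second by Lemma \ref{zero}. The main step is the following.

\begin{Prop}\label{key}
If $k\geq 2$, then there exist $i\in I$ and $F\in\Q_i$ such that $C(F)\leq U(F)+D(F)$.
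\end{Prop}

\begin{proof}
Suppose on the contrary that
\begin{equation}\label{star}
C(F)\geq U(F)+D(F)+1\qquad\mbox{for all } i\in I \mbox{ and all } F\in\Q_i.
\end{equation}
In particular, there are critical elements at each of these facets. Let $r$ be the least value of $|F^-(y)|$, where $F$ is one of these facets and $y$ is critical at $F$. We have $1\leq r\leq k$. Write
$$k=qr+t,\qquad q\geq 1,\quad 0\leq t<r.$$
By Lemma \ref{zero}, a pair realizing the minimum gives a relation
\begin{equation}\label{rel}
y+\sum_{x\in R}x=\sum_{w\in P}b_w\,w,\qquad |R|=\sum_{w\in P}b_w=r.
\end{equation}
Here $y\in Y$, $R\subset\{x_j\mid j\in I\}$, the set $P\subset V$ is disjoint from $R$, and the $b_w$ are positive integers. We keep this relation for the rest of the proof. We fix $i$ with $x_i\in R$, and we will reach a contradiction from (\ref{star}) on $\Q_i$.

\medskip
{\em Step 1. If $F\in\Q_i$ and $y\notin F$, then}
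\begin{equation}\label{tight}
C(F)=q,\qquad U(F)=0,\qquad 1-u_F(y)\leq r-t.
\end{equation}

For any $F\in\Q_i$, the sets $F^-(y')$, with $y'$ critical at $F$, are disjoint subsets of $\P\setminus\{x_i\}$ with at least $r$ elements each. So $C(F)\leq q$.

Put $h=1-u_F$. Applying $u_F$ to (\ref{rel}) gives
\begin{equation}\label{depth}
\sum_{w\in P}b_w\,h(w)=k+h(y).
\end{equation}
Assume that $y\notin F$. Then the right hand side is larger than $qr$, so $h(w)\geq q+1$ for some $w\in P$. Since $h$ vanishes on $P\cap\P$, this $w$ lies in $Y$, and hence $D(F)\geq q-1$. Now (\ref{star}) forces $C(F)=q$, $U(F)=0$ and $D(F)=q-1$. The last equality shows that $h\leq q+1$ on $P$. Thus (\ref{depth}) gives $k+h(y)\leq r(q+1)$, which completes the proof of (\ref{tight}).

\medskip
From now on, $F$ is a member of $\Q_i$ at which the level of $y$ is smallest. We put $S=F\cap Y$ and $a_w=a^F_w$. By (\ref{flip}), we have $a_e(y)\leq 0$ for all $e\in S$. In particular $y\notin F$, so (\ref{tight}) holds. Since $U(F)=0$, Lemma \ref{zero} shows that for each $e\in S$ there is $y_e\in Y$ of level $0$ with
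$$F^-(y_e)\cap S=\{e\},\qquad F^e=(F\setminus\{e\})\cup\{y_e\},\qquad u_{F^e}=u_F-a_e.$$

\medskip
{\em Step 2. We have $u_F(y)\leq -1$, and consequently $t\leq r-2$.}

Suppose that $u_F(y)=0$. As $y\notin L$, we have $a_e(y)<0$ for some $e\in S$. So $y=y_e$, and the other coordinates of $y$ along $S$ vanish. This means that $y+e\in L$. Hence $\{y,e\}$ is not a face, and $y+e\in V\cup\{0\}$. Since $y+e$ has level $1$, it is some $x_j$. From (\ref{rel}) we get
$$e+\sum_{w\in P}b_w\,w=x_j+\sum_{x\in R}x.$$
If $R\cup\{x_j\}$ were contained in a facet $F'$, both sides would have level $r+1$ at $F'$. All the terms would then lie in $F'$. This is impossible, because $F'$ is a basis and $e$ does not occur on the right. So $R\cup\{x_j\}=\P$, which gives $r=k$ and $q=1$.

It now follows from (\ref{star}) that $D$ vanishes on $\Q_i$. In other words, every element of $Y$ has level at least $-1$ at every member of $\Q_i$. Let $y'$ be critical at $F$. Then $F^-(y')=\P\setminus\{x_i\}$, so the coordinates of $y'$ along $S$ are non-negative and add up to $k\geq 2$. Take $e'\in S$ with $a_{e'}(y')>0$. The level of $y'$ at $F^{e'}$ is $-a_{e'}(y')$, so $a_{e'}(y')=1$. Thus there is another $e''\in S$ with $a_{e''}(y')>0$. By (\ref{coord}),
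$$a^{F^{e'}}_{e''}(y')=a_{e''}(y')+a_{e''}(y_{e'})\geq 1.$$
By (\ref{flip}), the level of $y'$ at $(F^{e'})^{e''}\in\Q_i$ is at most $-2$. This is a contradiction. Hence $u_F(y)\leq -1$, and (\ref{tight}) gives $t\leq r-2$.

\medskip
{\em Step 3. We compare the critical elements at $F$ and at an adjacent facet.}

An element critical at $F$ is not in $L$, and its coordinates along $S$ are non-negative. So we can choose $e\in S$ such that $a_e$ is positive on some element critical at $F$. Put $G=F^e$. By Step 2, we have $y\neq y_e$, so $y\notin G$. Then Step 1 gives $C(G)=C(F)=q$.

The function $a_e$ is non-negative on the elements critical at $F$. By (\ref{coord}), it is non-positive on those critical at $G$. A generator on which $a_e$ vanishes has the same level and the same coordinates at $F$ and at $G$, so it is critical at both or at neither. Put
\begin{align*}
A&=\{v \mbox{ critical at } F\mid a_e(v)>0\},\\
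A'&=\{v \mbox{ critical at } G\mid a_e(v)<0\}.
\end{align*}
These two sets have the same cardinality $m\geq 1$, and there are $q-m$ elements critical at both facets. Consider the following subsets of $\P\setminus\{x_i\}$:
$$B=\bigcup_{v\in A}F^-(v),\qquad B'=\bigcup_{v\in A'}G^-(v),\qquad E=F^-(y_e)\setminus\{e\}.$$
Let $B_0$ be the union of the sets $F^-(v)=G^-(v)$, where $v$ is critical at both facets.

The generator $e$ has level $0$ at $G$, and $G^-(e)=\{y_e\}\cup E$ by (\ref{coord}). Lemma \ref{zero}, applied at $F$ and at $G$, shows that $B_0$, $E$ and $B\cup B'$ are pairwise disjoint. We have $|B_0|\geq (q-m)r$, so $|B\cup B'|\leq mr+t-|E|$. Since $B$ and $B'$ each have at least $mr$ elements, Step 2 gives
$$|B\cap B'|\geq mr-t+|E|\geq |E|+2.$$
On the other hand, $y_e$ has at most $|E|+1$ positive coordinates, by Lemma \ref{zero}, and none of its negative coordinates is along $B$. So there exists $x\in B\cap B'$ with $a_x(y_e)=0$.

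Take $y'\in A$ with $x\in F^-(y')$, and $v\in A'$ with $x\in G^-(v)$. Put $d=-a_e(v)\geq 1$. From $u_G(v)=0$ we get $u_F(v)=-d$. From (\ref{coord}) and $a_x(y_e)=0$ we get $a_x(v)=a^G_x(v)=-1$. Now consider the facet
$$H=F^x=(F\setminus\{x\})\cup\{y'\},$$
which contains $e$. By Lemma \ref{zero} and (\ref{coord}),
$$u_H(v)=1-d,\qquad a^H_e(v)=a_e(v)+a_e(y')\,a_x(v)\leq -d-1.$$
By (\ref{flip}), the level of $v$ at $H^e$ is at least $(1-d)+(d+1)=2$. This contradicts the Fano condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\varepsilon=\varepsilon(\K)$. We can write
$$s+v_1+\cdots+v_\varepsilon=\alpha_0x_0+\cdots+\alpha_kx_k,$$
where the $\alpha_j$ are non-negative integers, at least one of which is zero. Put $\alpha=\sum_j\alpha_j$ and $I=\{j\mid\alpha_j=0\}$. Let $i\in I$ and $F\in\Q_i$ be given by Proposition \ref{key}. As $\alpha_i=0$, the right hand side above has level $\alpha$ at $F$. Hence $u_F(s)\geq\alpha-\varepsilon$.

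Let $n_0$ and $n_-$ be the numbers of elements of $Y$ of level $0$ and of negative level at $F$. We have $u_F(s)=c-n_--D(F)$, so
$$n_-\leq c-D(F)-\alpha+\varepsilon.$$
An element $y\in Y$ of level $0$ is of one of three kinds. Either $F^-(y)$ meets $Y$, or $y$ is critical, or $F^-(y)$ contains some $x_j$ with $\alpha_j\geq 1$. By Lemma \ref{zero}, there are at most $\alpha$ elements of the last kind. Thus
$$n_0\leq c-U(F)+C(F)+\alpha.$$
Altogether,
$$|Y|=c+n_0+n_-\leq 3c+\varepsilon+C(F)-U(F)-D(F)\leq 3c+\varepsilon,$$
and the theorem follows from (\ref{rho}).
\end{proof}

\begin{Rque}\upshape
For $X=\pit^k\times(S_3)^d$ and the lines in $\pit^k$, we have $\varepsilon(\K)=0$ and $\rho_X=4d+1=2c+1$. The assumption on the degree is needed: the conics on $(S_3)^d$ have $\varepsilon(\K)=0$, while $\rho_X=2c+2$.
\end{Rque}

\begin{Cor}\label{conj}
Let $X$ be a toric Fano manifold of dimension $n\geq 3$, and $\K$ a minimal component of degree $k+1$ and codegree $c$. Then {\rm (\ref{FHconj})} holds if
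$$2k\,\varepsilon(\K)\leq (k-c)(k-c-1).$$
In particular, if the sum of the generators of $\Sigma$ is zero, then both {\rm (\ref{FHconj})} and the inequality $\rho_X\leq 2c+2$ hold for every minimal component of $X$.
\end{Cor}

\begin{proof}
If $k=1$, both inequalities follow from $\rho_X\leq 2n$. If $k\geq 2$, we use Theorem \ref{main} together with the identity
\begin{equation}\label{identity}
n(n+1)-2k(2c+1)=(k-c)(k-c-1),
\end{equation}
whose right hand side is non-negative for all integers $k$ and $c$.
\end{proof}

\begin{Rque}\upshape
The sum of the generators is fixed by every automorphism of the fan. So it vanishes when these automorphisms have no common non-zero fixed vector, that is, when $X$ is symmetric in the sense of \cite{BS}. It also vanishes when $V$ is a disjoint union of primitive collections with sum zero. This is the case of equality in the bound of \cite{FH} on the number of minimal components. For a single component, $\varepsilon(\K)=0$ as soon as the automorphisms of $\Sigma$ preserving $\P$ have no common non-zero fixed vector in $N_\rit/L$.
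\end{Rque}

The bound $2c+1$ can also be obtained in a situation where $\varepsilon(\K)$ may be large.

\begin{Prop}\label{flat}
Let $f:X\to\pit^k$ be a surjective equidimensional toric morphism from a toric Fano manifold of dimension $n$. Assume that the inverse image of some invariant hyperplane is irreducible. Then $\rho_X\leq 2(n-k)+1$.
\end{Prop}

\begin{proof}
Let $\pi$ be the map of lattices defining $f$, and let $\eta_0,\dots,\eta_k$ be the generators of the fan of $\pit^k$. Since $f$ is equidimensional, each $v\in V$ satisfies either $\pi(v)=0$, or $\pi(v)=m_v\eta_j$ for some $j$ and some integer $m_v\geq 1$. Let $V_j$ be the non-empty set of generators above $\eta_j$. By assumption, we may suppose that $V_0=\{v_0\}$.

Put $z=\sum_{v\neq v_0}v$, and let $F$ be a facet whose cone contains $z$. As $\pi(z)$ lies in the interior of the cone generated by $\eta_1,\dots,\eta_k$, we have $v_0\notin F$. Thus for $j\geq 1$,
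$$\sum_{w\in F\cap V_j}a^F_w(z)\,m_w=\sum_{v\in V_j}m_v.$$
If $|V_j|\geq 2$, this forces $\sum_{w\in F\cap V_j}a^F_w(z)\geq 2$. If $V_j=\{w\}$, then $w\in F$ and $a^F_w(z)=1$. In this case $a^F_w$ vanishes on $V\setminus\{w,v_0\}$.

Let $g$ be the number of $j\geq 1$ with $|V_j|=1$. Then $u_F(z)\geq 2k-g$, so $V\setminus\{v_0\}$ has at most $n-2k+g$ elements of negative level. By Lemma \ref{zero}, it has at most $n-g$ elements of level $0$. Hence $|V|-1\leq 3n-2k$.
\end{proof}

\begin{Exam}\label{ex}\upshape
Let $1\leq c\leq k$. Let $x_0,\dots,x_k,\pm e_1,\dots,\pm e_c$ be the generators of the fan of $\pit^k\times(\pit^1)^c$. Blow up successively the subvarieties corresponding to the faces $\{x_j,e_j\}$, for $1\leq j\leq c$, and let $y_j=x_j+e_j$ be the new generators. The primitive relations of the resulting manifold $X$ are
$$e_j+(-e_j)=0,\qquad x_j+e_j=y_j,\qquad y_j+(-e_j)=x_j,$$
$$\sum_{j\in J}y_j+\sum_{i\notin J}x_i=\sum_{j\in J}e_j\qquad (J\subset\{1,\dots,c\}).$$
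All of them have positive degree, so $X$ is Fano. The relation with $J=\emptyset$ gives a minimal component $\K$ of codegree $c$, with $\varepsilon(\K)=c$. The projection $X\to\pit^k$ satisfies the assumptions of Proposition \ref{flat}, and $\rho_X=2c+1$. By (\ref{identity}), taking $k=c$ or $k=c+1$ gives equality in (\ref{FHconj}) in every dimension.
\end{Exam}

\section{A conjecture}

Example \ref{ex} shows that the term $\varepsilon(\K)$ in Theorem \ref{main} can be large while $\rho_X$ is still $2c+1$. We expect that this term is never needed. This would sharpen the conjecture of \cite{BW} by one, for components of degree at least $3$.

\begin{Conj}\label{C}
If a toric Fano manifold $X$ has a minimal component of degree at least $3$ and codegree $c$, then $\rho_X\leq 2c+1$.
\end{Conj}

By (\ref{identity}), Conjecture \ref{C} implies (\ref{FHconj}), and the two statements coincide when $p+1$ is $c$ or $c+1$. Conjecture \ref{C} holds for $c\leq 2$ by \cite{FH} and \cite{BW}. It holds for $\varepsilon(\K)=0$ by Theorem \ref{main}, and when $X$ maps onto $\pit^{p+1}$ as in Proposition \ref{flat}. Proposition \ref{key} is valid for every toric Fano manifold. So the only place where $\varepsilon(\K)$ enters our proof is the lower bound for the level of $s$ at the facet which that proposition provides.

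\begin{thebibliography}{CFH}

\bibitem[BS]{BS} V. V. Batyrev and E. N. Selivanova, {\em Einstein--K\"ahler metrics on symmetric toric Fano manifolds}, J. Reine Angew. Math. {\bf 512} (1999), 225--236.

\bibitem[BW]{BW} R. Beheshti and B. Wormleighton, {\em Bounds on the Picard rank of toric Fano varieties with minimal curve constraints}, arXiv:2202.01852.

\bibitem[Ca1]{Ca1} C. Casagrande, {\em Toric Fano varieties and birational morphisms}, Int. Math. Res. Not. (2003), no. 27, 1473--1505.

\bibitem[Ca2]{Ca2} C. Casagrande, {\em The number of vertices of a Fano polytope}, Ann. Inst. Fourier {\bf 56} (2006), 121--130.

\bibitem[Ca3]{Ca3} C. Casagrande, {\em On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 45} (2012), 363--403.

\bibitem[CFH]{CFH} Y. Chen, B. Fu and J.-M. Hwang, {\em Minimal rational curves on complete toric manifolds and applications}, Proc. Edinb. Math. Soc. {\bf 57} (2014), 111--123.

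\bibitem[FH]{FH} B. Fu and J.-M. Hwang, {\em Minimal rational curves on complete toric manifolds}, arXiv:0912.1638.

\bibitem[Nil]{Nil} B. Nill, {\em Gorenstein toric Fano varieties}, Manuscripta Math. {\bf 116} (2005), 183--210.

\bibitem[Ob]{Ob} M. \O bro, {\em An algorithm for the classification of smooth Fano polytopes}, arXiv:0704.0049.

\end{thebibliography}

\end{document}
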